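\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\G}{\mathcal G}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{old}{Theorem}
\renewcommand{\theold}{\Alph{old}}
\numberwithin{equation}{section}

\begin{document}
\title{Extremal functions for fourth-order boundary Yamabe constants and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two boundary Yamabe constants $Y_{4,1}$ and $Y_{4,2}$ which Case associated to the Paneitz operator on a compact manifold with $n$-dimensional boundary. If the boundary has a nonumbilic point, we show that $Y_{4,1}$ for $n\ge6$ and $Y_{4,2}$ for $n\ge5$ are strictly smaller than the constant of the ball, and are attained whenever they are finite. No curvature sign condition or positive mass theorem is used. For $n\ge5$ we deduce that $Y_{4,2}$ is attained on every smooth bounded domain of $\R^{n+1}$ and is maximized only by balls. For metrics near the Euclidean ball we obtain positive extremal functions, and hence $Q$-flat conformal metrics of constant $T$-curvature.
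\end{abstract}
\maketitle

\section{Introduction}

The sharp Sobolev trace inequality on the ball is the model for the boundary Yamabe problem, which asks for a scalar-flat conformal metric whose boundary has constant mean curvature. As in Aubin's work on closed manifolds \cite{Aubin}, a minimizer exists if the relevant conformal invariant is finite and smaller than that of the ball. For boundaries with a nonumbilic point this strict inequality was proved by Escobar \cite{Escobar} in high dimensions. Marques \cite{Marques} reached manifolds of dimensions four and five by adding to the test function a correction linear in the second fundamental form.

There is a corresponding theory of order four. Chang and Qing \cite{CQ} found a boundary operator and a boundary curvature for the Paneitz operator on four-manifolds, where the problem of constant $T$-curvature was studied by Ndiaye \cite{Ndiaye}. Ache and Chang \cite{AC} proved sharp fourth-order trace inequalities on the ball. For extremal functions and related conformal metrics on the ball see \cite{NS,SWZ}. The general framework is due to Case \cite{Case}, and we now recall it.

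Let $(X^{n+1},g)$, $n\ge4$, be a compact connected manifold with boundary $(M^n,h)$. Let $\eta$ be the outward normal, $A=\nabla\eta$ the second fundamental form, $H=\tr A$, and $A_0$ the trace-free part of $A$. Put $J=R/(2n)$ and $P=(\Ric-Jg)/(n-1)$. Along with the Paneitz operator $L_4$, Case considers boundary operators $B_j$ of order $j=1,2,3$. We always write
\[
f=u|_M,\qquad \psi=B_1u=\eta u+\tfrac{n-3}{2n}Hu,\qquad q=\tfrac{2n}{n-3}.
\]
The bilinear form
\begin{equation}\label{form}
\E(u,v)=\int_XuL_4v+\int_M(u\,B_3v+B_1u\,B_2v)
\end{equation}
is symmetric, and $\E(u)=\E(u,u)$ is given by
\begin{equation}\label{energy}
\begin{split}
\E(u)={}&\int_X\Big((\Delta u)^2-(4P-(n-1)Jg)(\nabla u,\nabla u)+\tfrac{n-3}2Qu^2\Big)\\
&+\int_M\Big(4\jb{\bar\nabla f,\bar\nabla\psi}-\tfrac2nH\psi^2
-\big(\tfrac4{n-1}A_0-\tfrac2nHh\big)(\bar\nabla f,\bar\nabla f)\Big)\\
&+\int_M(a_2f\psi+a_3f^2).
\end{split}
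\end{equation}
Here bars refer to $h$, and $a_2,a_3$ are smooth curvature expressions whose values we will not need. The energy is conformally covariant: $\E_{e^{2\sigma}g}(u)=\E_g(e^{(n-3)\sigma/2}u)$. Set $\HH_1=\{u\in H^2(X):\psi=0\}$ and $\HH_2=H^2(X)$. Case's conformal invariants are
\begin{equation}\label{Y}
Y_{4,k}(X)=\inf\{\E(u):u\in\HH_k,\ \norm f_{L^q(M)}=1\},\qquad k=1,2.
\end{equation}
By density, one obtains the same infima using smooth functions. Let $S$ be the best constant in
\begin{equation}\label{lieb}
S\norm f_{L^q(\R^n)}^2\le2\int_{\R^n}|\xi|^3|\hat f|^2\,d\xi .
\end{equation}
By Lieb's theorem \cite{Lieb}, equality holds for $U(x)=(1+|x|^2)^{-(n-3)/2}$. The following is proved in \cite{Case}.

\begin{old}\label{A}
{\rm(a)} A Euclidean ball has $Y_{4,1}=Y_{4,2}=S$. On the unit ball a multiple of $1+\frac{n-3}4(1-|z|^2)$ is extremal.

{\rm(b)} If a smooth positive $u$ attains $Y_{4,k}(X)$, then the metric $u^{4/(n-3)}g$ has $Q=0$, $T_k=0$ and $T_3=\frac2{n-3}Y_{4,k}(X)$, where $T_j=\frac2{n-3}B_j1$.
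\end{old}

In particular, for $k=1$ the boundary is minimal. The problem of extremizing $Y_{4,1}$ and $Y_{4,2}$ on other manifolds was left open in \cite{Case}. We consider two questions.
\begin{enumerate}
\item[{\bf Q1:}] When is $Y_{4,k}(X)$ smaller than the constant of the ball?
\item[{\bf Q2:}] When does \eqref{Y} have a minimizer?
\end{enumerate}
They are connected by a criterion of Aubin type.

\begin{prop}\label{criterion}
Let $n\ge4$. If $-\infty<Y_{4,k}(X)<S$, then $Y_{4,k}(X)$ is attained in $\HH_k$.
\end{prop}

Our main result verifies the strict inequality under a generic condition on the boundary, in the range
\begin{equation}\label{range}
k=1\text{ and }n\ge6,\qquad\text{or}\qquad k=2\text{ and }n\ge5.
\end{equation}

\begin{thm}\label{main}
Assume \eqref{range}. If $M$ has a nonumbilic point, then $Y_{4,k}(X)<S$. Consequently $Y_{4,k}(X)$ is attained if and only if it is finite.
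\end{thm}

Finiteness holds when $\E$ is positive on the nonzero functions of $\HH_k$ that vanish on $M$ (Lemma \ref{bounded}). For $k=1$ this says that the first Dirichlet eigenvalue of $L_4$ is positive. On Euclidean domains finiteness is automatic, and for $k=2$ we can also treat umbilic boundaries.

\begin{thm}\label{domains}
Let $\Omega\subset\R^{n+1}$ be a smooth bounded domain.

{\rm(a)} If $n\ge5$, then $Y_{4,2}(\overline\Omega)$ is attained. Moreover $Y_{4,2}(\overline\Omega)\le S$, with equality if and only if $\Omega$ is a ball.

{\rm(b)} If $n\ge6$, the same holds for $Y_{4,1}(\overline\Omega)$, unless $\partial\Omega$ consists of two or more round spheres.
\end{thm}

We make no assertion about the exceptional domains in (b). In (a) they are handled by a fixed test function that does not concentrate. Test functions of this kind were used on annuli by Gluck and Zhu \cite{GZ} for second-order extension operators.

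In general we do not know whether the minimizers have a sign. Near the ball they can be chosen positive, which has the following geometric consequence.

\begin{thm}\label{metric}
Assume \eqref{range}. The Euclidean metric on the closed unit ball of $\R^{n+1}$ has a $C^\infty$ neighborhood with the following property. If $g$ lies in this neighborhood and has a nonumbilic boundary point, then $Y_{4,k}$ is attained by a smooth positive function. Hence $g$ is conformal to a metric with $Q=0$, $T_k=0$ and constant $T_3>0$.
\end{thm}

This applies, for example, to nearly round ellipsoids. Our results leave open the cases $n=4$ and $(k,n)=(1,5)$, as well as general manifolds with umbilic boundary. For $(k,n)=(1,5)$ the leading coefficient in our expansion vanishes exactly; see \eqref{kappa}.

Section \ref{s2} contains an $\epsilon$-sharp trace inequality and the proof of Proposition \ref{criterion}. Theorems \ref{main} and \ref{domains} are proved in Section \ref{s3}, and Theorem \ref{metric} in Section \ref{s4}. Section \ref{s5} is an appendix with the regularity lemmas used there.

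We write $z=(x,y)\in\R^n\times[0,\infty)$ for points of the half-space, $\jb z=(1+|z|^2)^{1/2}$, and $\norm f_q$ for boundary norms. A hat denotes the unitary Fourier transform in $x$.

\section{Trace inequality and criterion for existence of extremal functions}\label{s2}

\subsection{An $\epsilon$-sharp trace inequality}
Reilly's formula \cite{Reilly} states that
\begin{multline}\label{reilly}
\int_X\big((\Delta u)^2-|\nabla^2u|^2-\Ric(\nabla u,\nabla u)\big)\\
=\int_M\big(H(\eta u)^2+A(\bar\nabla f,\bar\nabla f)-2\jb{\bar\nabla f,\bar\nabla\eta u}\big).
\end{multline}
Together with \eqref{energy} it gives
\begin{equation}\label{principal}
\E(u)=\int_X\big(2|\nabla^2u|^2-(\Delta u)^2\big)+\mathcal K(u),
\end{equation}
where $|\mathcal K(u)|$ is controlled by the integrals of $u^2+|\nabla u|^2$ over $X$ and $M$. Call a quadratic form \emph{lower order} if, for every $\delta>0$, its absolute value is at most $\delta\norm u_{H^2}^2+C_\delta\norm u_{L^2(X)}^2$. By the trace theorem and interpolation, $\mathcal K$ is lower order.

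\begin{lem}\label{eps}
For every $\epsilon\in(0,S)$ there are $c_\epsilon,C_\epsilon>0$ such that
\begin{equation}\label{garding}
\E(u)\ge(S-\epsilon)\norm f_q^2+c_\epsilon\norm u_{H^2}^2-C_\epsilon\norm u_{L^2(X)}^2
\qquad\text{for all }u\in H^2(X).
\end{equation}
\end{lem}

\begin{proof}
First let $u$ be smooth and compactly supported in the closed flat half-space, whose energy we denote by $\E_0$. Write $u=v+w$, where
\[
\hat v=\big(\hat f+y(|\xi|\hat f-\hat\psi)\big)e^{-|\xi|y}.
\]
Then $v$ is biharmonic and $w=\partial_yw=0$ on the boundary. Thus $\Delta v$ and $\Delta w$ are orthogonal in $L^2$, and $\norm{\Delta w}_{L^2}=\norm{\nabla^2w}_{L^2}$. Since $\int(\Delta v)^2=2\int|\xi|\,\big||\xi|\hat f-\hat\psi\big|^2$, we obtain
\begin{equation}\label{flat}
\E_0(u)=2\int|\xi|^3|\hat f|^2+2\int|\xi||\hat\psi|^2+\int|\nabla^2w|^2 .
\end{equation}
The right side is at least $S\norm f_q^2$, and also at least $c\norm{\nabla^2u}_{L^2}^2$. Take a convex combination of these bounds. By \eqref{principal}, it yields \eqref{garding} for functions supported in a boundary chart where $g$ is sufficiently $C^0$-close to the flat metric. In small interior charts \eqref{garding} follows from \eqref{principal} and integration by parts.

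Cover $X$ by finitely many such charts and choose subordinate smooth functions with $\sum\rho_i^2=1$. The form $\E(u)-\sum\E(\rho_iu)$ is lower order, while
\[
\norm f_q^2=\Big\|\sum\rho_i^2f^2\Big\|_{q/2}\le\sum\norm{\rho_if}_q^2,
\qquad \norm u_{H^2}^2\le C\sum\norm{\rho_iu}_{H^2}^2 .
\]
Summing the local inequalities proves the lemma.
\end{proof}

In particular, $\E$ is weakly lower semicontinuous on $H^2(X)$.

\subsection{Minimizing sequences}
Let $\HH_k^0=\{u\in\HH_k:f=0\}$.

\begin{lem}\label{bounded}
Suppose that $Y_{4,k}(X)>-\infty$, or that $\E>0$ on $\HH_k^0\setminus\{0\}$. Then \eqref{Y} has a minimizing sequence that is bounded in $H^2(X)$. In particular $Y_{4,k}(X)$ is finite.
\end{lem}

\begin{proof}
Let $Z=\{v\in\HH_k^0:\E(v)=0\}$. Under the second hypothesis $Z=\{0\}$. Under the first, $t\mapsto\E(u+tv)$ is bounded below whenever $u$ is admissible in \eqref{Y} and $v\in\HH_k^0$. Hence $\E\ge0$ on $\HH_k^0$, and $\E(u,v)=0$ for $v\in Z$. In either case $Z$ is a linear space, finite dimensional by \eqref{garding}, and we may choose a minimizing sequence $u_j$ that is $L^2$-orthogonal to $Z$.

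Suppose $\norm{u_j}_{H^2}\to\infty$ along a subsequence, and let $v$ be a weak limit of $v_j=u_j/\norm{u_j}_{H^2}$. Then $v\in\HH_k^0$ and $\limsup\E(v_j)\le0$. Lower semicontinuity gives $v\in Z$, and so $v=0$. But \eqref{garding} bounds $\norm{v_j}_{L^2}$ away from zero, which contradicts Rellich's theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
Write $Y=Y_{4,k}(X)$. By Lemma \ref{bounded}, some minimizing sequence $u_j$ converges weakly to $u\in\HH_k$, with traces converging almost everywhere. Put $t=\norm f_q^q\le1$. The Brezis--Lieb lemma \cite{BL} gives $\norm{f_j-f}_q^q\to1-t$. Also $\E(u_j)=\E(u)+\E(u_j-u)+o(1)$. Applying Lemma \ref{eps} to $u_j-u$ and letting $\epsilon\to0$, we find
\[
Y\ge\E(u)+S(1-t)^{2/q}\ge Yt^{2/q}+S(1-t^{2/q}).
\]
When $t=0$ we have used that $\E\ge0$ on $\HH_k^0$. Since $Y<S$, it follows that $t=1$ and $\E(u)=Y$.
\end{proof}

\section{Manifolds and domains which satisfy the criterion}\label{s3}

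\subsection{Coordinates at a nonumbilic point}
Let $n\ge5$ and let $p\in M$ be nonumbilic. We replace $g$ by $e^{2\sigma}g$. Choose $\sigma|_M$ so that $\overline{\Ric}(p)=0$, and then $\eta\sigma$ so that $H\equiv0$. Now $A=A_0$, and $\alpha=|A(p)|^2>0$. If $y$ is the distance to $M$, a further change with $\sigma=cy^2$ near $M$ preserves $h$ and $A$ and adds $-2nc$ to $\Ric(\eta,\eta)$. We may therefore arrange that $\Ric(\eta,\eta)(p)=-\alpha$. The Gauss equation $R=\bar R+2\Ric(\eta,\eta)+|A|^2-H^2$ gives $R(p)=-\alpha$. Thus, at $p$,
\begin{equation}\label{schouten}
J=-\frac\alpha{2n},\qquad P(\eta,\eta)=-\frac{(2n-1)\alpha}{2n(n-1)},\qquad \tr_hP=\frac\alpha{2(n-1)}.
\end{equation}

In Fermi coordinates at $p$ we have $g=dy^2+g_{ij}dx^idx^j$. With our normalizations, the standard expansions \cite{Escobar,Marques} become
\begin{equation}\label{fermi}
\begin{split}
\sqrt{\det g}&=1+O(|z|^3),\\
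g^{ij}&=\delta_{ij}+2yA_{ij}+r_{ij}(x)+y\,l_{ij}(x)+y^2C_{ij}+O(|z|^3).
\end{split}
\end{equation}
Here $A_{ij}$ is evaluated at $p$, the $l_{ij}$ are linear, the $r_{ij}$ are quadratic with $r_{ij}(x)x_j=0$, and
\[
\tr C=3\alpha+\Ric(\eta,\eta)(p)=2\alpha .
\]
The Laplacian of the rescaled metric $g_\lambda(z)=g(\lambda z)$ is therefore
\begin{equation}\label{lap}
\Delta+\lambda D_1+\lambda^2D_2+O(\lambda^3|z|^3)\partial^2+O(\lambda^3|z|^2)\partial,
\end{equation}
where $\Delta$ is now the flat Laplacian and
\[
D_1=2yA_{ij}\partial_i\partial_j,\qquad D_2=\partial_i\big((r_{ij}+yl_{ij}+y^2C_{ij})\partial_j\big).
\]

\subsection{The test function}
The Fourier transform of $U$ is a multiple of $|\xi|^{-3/2}K_{3/2}(|\xi|)$, that is,
\begin{equation}\label{Uhat}
\hat U(\xi)=c_n|\xi|^{-3}(1+|\xi|)e^{-|\xi|},\qquad c_n>0.
\end{equation}
Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For small $\lambda>0$ set
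\[
\hat f_0=\chi(|\xi|/\lambda)\hat U,\qquad s(\xi)=\frac{A_{ij}\xi_i\xi_j}{|\xi|^2},\qquad \tau=|\xi|y .
\]
Since $A$ is trace-free, the spherical averages of $s$ and $s^2$ are
\begin{equation}\label{averages}
\overline s=0,\qquad \overline{s^2}=\frac{2\alpha}{n(n+2)}.
\end{equation}
Given $a,b\in\R$, put
\[
\varphi(\tau)=(1+\tau)e^{-\tau},\qquad
\zeta(\tau)=\big(a+(a-b)\tau-\tfrac32\tau^2-\tfrac12\tau^3\big)e^{-\tau}.
\]
Then $\varphi(0)=1$, $\varphi'(0)=0$, $\zeta(0)=a$ and $\zeta'(0)=-b$. Define real functions $v_0,v_1$ on the half-space by
\[
\hat v_0=\hat f_0\,\varphi(\tau),\qquad \hat v_1=|\xi|^{-1}s\hat f_0\,\zeta(\tau).
\]
The function $v_0$ is radial in $x$, while $v_1$ has mean zero on every sphere $\{|x|=r,\ y=\text{const}\}$.

\begin{lem}\label{decay}
For $i=0,1$ and all integers $j,K\ge0$,
\[
|\nabla^jv_i(z)|\le C_{j,K}\jb z^{3+i-n-j}\jb{\lambda z}^{-K},
\]
with constants independent of $\lambda$. Moreover $\norm{f_0-U}_\infty\le C\lambda^{n-3}$.
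\end{lem}

\begin{proof}
Decompose $v_i$ smoothly into pieces with $|\xi|\sim\rho$, where $\rho\ge\lambda/2$ is dyadic. Put $\beta=n-3-i+j\ge1$. By integration by parts in $\xi$ and the exponential decay in $\tau$, the $j$-th derivatives of each piece are bounded by
\[
C_L\rho^{\beta}e^{-\rho/4}(1+\rho|z|)^{-L}
\]
for every $L$. Summing over $\rho$ with $L>\beta+K$ proves the first assertion. The second follows by integrating \eqref{Uhat} over $|\xi|\le2\lambda$.
\end{proof}

Let $\theta(|z|)$ be a smooth cutoff supported in the Fermi chart and equal to $1$ for $|z|\le\delta$. Our test function is
\[
u_\lambda(z)=\lambda^{-(n-3)/2}\theta(|z|)\,(v_0+\lambda v_1)(z/\lambda).
\]
Because $H=0$, we have $B_1=-\partial_y$. Hence $u_\lambda\in\HH_1$ when $b=0$. We use the notation
\[
I_\lambda=\int|\xi||\hat f_0|^2\,d\xi,\qquad R_\lambda=\lambda^{n-3}+\lambda^3|\log\lambda| .
\]
By \eqref{Uhat}, $I_\lambda$ has a positive finite limit if $n\ge6$, and is comparable to $|\log\lambda|$ if $n=5$. In both cases
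\begin{equation}\label{small}
R_\lambda=o(\lambda^2I_\lambda)\qquad\text{as }\lambda\to0.
\end{equation}

\subsection{Expansion of the energy}

\begin{lem}\label{expansion}
As $\lambda\to0$,
\[
\E(u_\lambda)=2\int|\xi|^3|\hat f_0|^2+\frac\alpha n\,\kappa(a,b)\,\lambda^2I_\lambda+O(R_\lambda),
\]
where
\begin{equation}\label{kab}
\begin{split}
\kappa(a,b)={}&5+\frac{n-3}{n-1}-\frac{3(n-1)}4\\
&+\frac2{n+2}\Big(-\frac{17}4+2a^2+\frac{8(n-2)}{n-1}a+2b^2-6b\Big).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
By scaling, $\E(u_\lambda)$ is the energy of $\theta(\lambda|z|)(v_0+\lambda v_1)$ for the metric $g_\lambda$. In \eqref{energy}, the rescaled coefficients $A$, $P$, $a_2$, $a_3$, $Q$ carry the factors $\lambda$, $\lambda^2$, $\lambda^2$, $\lambda^3$, $\lambda^4$ respectively. We expand the integrands in the explicit powers of $\lambda$, using \eqref{fermi} and \eqref{lap}.

{\bf Step 1: Remainders.} By Lemma \ref{decay}, a term containing $\lambda^m$ is bounded by
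\[
C\lambda^m\jb z^{m+2-2n}\jb{\lambda z}^{-K}\ \text{ in the interior},\qquad
C\lambda^m\jb x^{m+3-2n}\jb{\lambda x}^{-K}\ \text{ on the boundary}.
\]
Terms involving derivatives of the cutoff obey the same bounds with $m=0$. Thus the region $|z|\ge\delta/\lambda$ contributes $O(\lambda^{n-3})$. In the remaining region, the terms with $m\ge3$ contribute at most
\[
C\lambda^3\int_0^{\delta/\lambda}(1+r)^{5-n}\,dr=O(R_\lambda).
\]
It remains to compute the terms with $m\le2$ over the whole half-space, without the cutoff.

{\bf Step 2: The square of the Laplacian.} We have
\begin{gather*}
\widehat{\Delta v_0}=-2|\xi|^2\hat f_0e^{-\tau},\qquad
\widehat{D_1v_1}=-2s^2\hat f_0\,\tau\zeta,\\
(\Delta v_1+D_1v_0)^{\wedge}=|\xi|s\hat f_0\,W(\tau),
\end{gather*}
where, with $d=a-b$,
\[
W=\zeta''-\zeta-2\tau\varphi=(\tau^2+\tau-3-2d)e^{-\tau}.
\]
The term of order zero is $2\int|\xi|^3|\hat f_0|^2$. The term of order one vanishes because $\overline s=0$. The coefficient of $\lambda^2$ is
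\[
\int(\Delta v_1+D_1v_0)^2+2\int\Delta v_0\,D_1v_1+2\int\Delta v_0\,D_2v_0 .
\]
The integrals $\int_0^\infty\tau^je^{-2\tau}d\tau$ for $j=0,\dots,4$ are $\frac12,\frac14,\frac14,\frac38,\frac34$. Hence
\[
\int_0^\infty W^2\,d\tau=\tfrac{13}4+4d+2d^2,\qquad
8\int_0^\infty\tau e^{-\tau}\zeta\,d\tau=-\tfrac{15}2+2d+2a .
\]
By Plancherel's theorem, the first two terms therefore sum to
\begin{equation}\label{c1}
\overline{s^2}\,I_\lambda\big(-\tfrac{17}4+8a-6b+2(a-b)^2\big).
\end{equation}
In the third term, $r_{ij}\partial_jv_0=0$ since $v_0$ is radial in $x$. The part containing $l_{ij}$ is odd in $x$ and integrates to zero. By rotational symmetry, $C_{ij}$ may be replaced by $\frac{2\alpha}n\delta_{ij}$. Consequently
\begin{equation}\label{c2}
2\int\Delta v_0\,D_2v_0=\frac{8\alpha}nI_\lambda\int_0^\infty\tau^2(1+\tau)e^{-2\tau}d\tau=\frac{5\alpha}nI_\lambda .
\end{equation}

{\bf Step 3: The gradient term.} This term starts at order two. We have
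\[
\int(\partial_yv_0)^2=\tfrac14I_\lambda,\qquad
\int\partial_iv_0\,\partial_jv_0=\tfrac5{4n}\delta_{ij}I_\lambda,\qquad
\int\partial_iv_0\,\partial_yv_0=0 .
\]
By \eqref{schouten}, its contribution to the coefficient of $\lambda^2$ is
\begin{equation}\label{c3}
\Big(-P(\eta,\eta)-\frac5n\tr_hP+\frac32(n-1)J\Big)I_\lambda
=\frac\alpha n\Big(\frac{n-3}{n-1}-\frac{3(n-1)}4\Big)I_\lambda .
\end{equation}

{\bf Step 4: The boundary terms.} The boundary data of $v_0+\lambda v_1$ are $f_0+\lambda f_1$ and $\lambda\psi_1$, where
\[
\hat f_1=a|\xi|^{-1}s\hat f_0,\qquad \hat\psi_1=bs\hat f_0 .
\]
The terms containing $a_2$ or $a_3$, and those caused by the curvature of $h$, have order at least three. The terms of order one vanish because $\overline s=0$. The linear Taylor term of $A$ gives an odd integrand at order two. What remains at order two is
\begin{equation}\label{c4}
4\int_{\R^n}\nabla f_1\cdot\nabla\psi_1-\frac8{n-1}\int_{\R^n}A_{ij}\partial_if_0\,\partial_jf_1
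=\overline{s^2}\,I_\lambda\Big(4ab-\frac{8a}{n-1}\Big).
\end{equation}
Adding \eqref{c1}--\eqref{c4} and using \eqref{averages} gives \eqref{kab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $f_0$ is radial and $f_1$ has zero spherical means. Two applications of the convexity of $t\mapsto|t|^q$ give
\[
\int|f_0+\lambda f_1|^q\ge\int|f_0|^q\ge\int U^q-q\norm{f_0-U}_\infty\int U^{q-1}.
\]
The last integral is finite, since $U^{q-1}=\jb x^{-n-3}$. By Lemma \ref{decay}, $|f_0+\lambda f_1|^q\le C\jb x^{-2n}$. So the cutoff changes the left side by $O(\lambda^n)$, and the area element changes it by $O(\lambda^3)$. Thus
\[
\norm{u_\lambda}_{L^q(M)}^2\ge\norm U_q^2-CR_\lambda .
\]
Since $0\le\chi\le1$, we also have $2\int|\xi|^3|\hat f_0|^2\le S\norm U_q^2$. Lemma \ref{expansion} and \eqref{small} now give
\begin{equation}\label{final}
\E(u_\lambda)-S\norm{u_\lambda}_{L^q(M)}^2\le\Big(\frac\alpha n\kappa(a,b)+o(1)\Big)\lambda^2I_\lambda .
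\end{equation}

Choose $a=-2(n-2)/(n-1)$. Simplifying \eqref{kab}, we obtain
\begin{equation}\label{kappa}
\begin{split}
\kappa(a,0)&=-\frac{(n-5)(3n^3-12n^2+37n-44)}{4(n+2)(n-1)^2},\\
\kappa(a,\tfrac32)&=\kappa(a,0)-\frac9{n+2}.
\end{split}
\end{equation}
The cubic factor is positive for $n\ge4$. Take $b=0$ if $k=1$, and $b=\frac32$ if $k=2$. Then $u_\lambda\in\HH_k$, and $\kappa(a,b)<0$ in the range \eqref{range}. By \eqref{final}, $Y_{4,k}(X)<S$. The last assertion of the theorem follows from Proposition \ref{criterion}.
\end{proof}

\subsection{Euclidean domains}

\begin{proof}[Proof of Theorem \ref{domains}]
If $0\ne u\in H^2(\Omega)$ vanishes on $\partial\Omega$, then \eqref{energy} and \eqref{reilly} give
\begin{equation}\label{positive}
\E(u)=\int_\Omega(\Delta u)^2-\frac2n\int_{\partial\Omega}H\psi^2
=\int_\Omega\Big(\frac{n-2}n(\Delta u)^2+\frac2n|\nabla^2u|^2\Big)>0 .
\end{equation}
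By Lemma \ref{bounded} both constants are finite. Theorem \ref{main} covers domains with a nonumbilic boundary point, and Theorem \ref{A} covers balls. A closed connected umbilic hypersurface of $\R^{n+1}$ is a round sphere, so (b) is proved. For (a) it remains to consider
\[
\Omega=\mathbb B_0\setminus(\overline{\mathbb B_1}\cup\dots\cup\overline{\mathbb B_m}),\qquad m\ge1,
\]
where the $\overline{\mathbb B_i}$, $i\ge1$, are disjoint closed balls in the open ball $\mathbb B_0$.

Let $u$ be the positive extremal function for $\mathbb B_0$ given by Theorem \ref{A}. When the normal is reversed, $B_2$ is unchanged while $B_1$ and $B_3$ change sign, as one sees term by term from their formulas in \cite{Case}. The boundary terms of \eqref{form} on $\partial\mathbb B_i$, computed from its two sides, therefore cancel. Applying Theorem \ref{A} to each hole, we get
\[
\E_\Omega(u)=\E_{\mathbb B_0}(u)-\sum_{i=1}^m\E_{\mathbb B_i}(u)
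\le S\norm u_{L^q(\partial\mathbb B_0)}^2-S\sum_{i=1}^m\norm u_{L^q(\partial\mathbb B_i)}^2 .
\]
This is strictly less than $S\norm u_{L^q(\partial\Omega)}^2$. Hence $Y_{4,2}(\overline\Omega)<S$, and Proposition \ref{criterion} applies.
\end{proof}

\section{Positive extremal functions and metrics of constant $T$-curvature}\label{s4}

From now on $X$ is the closed unit ball and $g_0$ is the Euclidean metric. By Theorem \ref{A} and \eqref{positive}, $\E_{g_0}$ is positive definite on $H^2(X)$. By \eqref{garding} and Rellich's theorem it is coercive. In view of \eqref{principal}, $\E_g$ is uniformly coercive for $g$ near $g_0$. In particular $Y_{4,k}>0$ for these metrics.

For a bounded functional $T$ on $H^2(X)$, define $\G T\in\HH_k$ by $\E(\G T,v)=T(v)$ for all $v\in\HH_k$. When $T(v)=\int_M\phi v$ we write $\G\phi$. By \eqref{form}, this function solves
\begin{equation}\label{bvp}
L_4u=0\ \text{ in }X,\qquad B_ku=0,\quad B_3u=\phi\ \text{ on }M .
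\end{equation}
By Lemma \ref{kernel}, $\G\phi(z)=\int_MG_g(z,x)\phi(x)\,dS_x$ for a kernel $G_g$. We prove its positivity by a blow-up argument of the type used by Grunau and Robert \cite{GR} for the clamped plate.

\begin{lem}\label{pos}
If $g$ is sufficiently close to $g_0$ in $C^\infty$, then $G_g(z,x)>0$ for all $z\in X$ and $x\in M$ with $z\ne x$.
\end{lem}

\begin{proof}
On the flat half-space, with $\phi\in C_c^\infty(\R^n)$, problem \eqref{bvp} is solved by $\hat u=\frac12|\xi|^{-3}\varphi(|\xi|y)\hat\phi$. By \eqref{Uhat} this means that
\begin{equation}\label{riesz}
u(z)=\gamma_n\int_{\R^n}|z-x|^{3-n}\phi(x)\,dx,\qquad\gamma_n>0 .
\end{equation}
Integration by parts and \eqref{flat} show that this is the only solution with $|\nabla^ju|\le C_j\jb z^{3-n-j}$ for all $j$. Apply an inversion and use conformal covariance. Formula \eqref{riesz} then also solves \eqref{bvp} on the ball, for data vanishing near the center of inversion. A partition of unity gives $G_{g_0}(z,x)=\gamma_n|z-x|^{3-n}$.

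Suppose that $g_j\to g_0$ smoothly and $G_{g_j}(z_j,x_j)\le0$. Let $d_j$ be the distance from $z_j$ to $x_j$. By Lemma \ref{kernel}, elliptic estimates and uniqueness for \eqref{bvp}, the kernels $G_{g_j}$ converge to $G_{g_0}$ locally uniformly off the diagonal. Hence $d_j\to0$.

In Fermi coordinates at $x_j$ set $K_j(z,x)=d_j^{n-3}G_{g_j}(d_jz,d_jx)$. By Lemma \ref{kernel}, a subsequence converges locally uniformly off the diagonal to a kernel $K$, and $|K_j|\le C|z-x|^{3-n}$. For $\phi\in C_c^\infty(\R^n)$, the functions $\int K_j(\cdot,x)\phi(x)\,dS_x$ solve \eqref{bvp} for the rescaled metrics. They converge locally smoothly to a solution on the flat half-space with the decay stated above. Thus $K=\gamma_n|z-x|^{3-n}$. But $K_j(z_j/d_j,0)\le0$ and $|z_j/d_j|\to1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{metric}]
Write $Y=Y_{4,k}>0$. Theorem \ref{main} provides a minimizer $u$, whose Euler--Lagrange equation is $u=Y\G(|f|^{q-2}f)$. Put $w=Y\G(|f|^{q-1})$. By Lemma \ref{pos}, $w\ge|f|$ on $M$. On the other hand, H\"older's inequality gives
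\[
Y\norm w_q^2\le\E(w)=Y\int_M|f|^{q-1}w\le Y\norm w_q .
\]
So $\norm w_q\le1=\norm f_q$, and therefore $w=|f|$ on $M$. It follows that $w$ is a nonnegative minimizer and that $w=Y\G(w^{q-1})$. By Lemma \ref{regular}, $w$ is smooth and positive on $X$. Theorem \ref{A}(b) completes the proof.
\end{proof}

\section{Appendix: Kernel estimates and regularity}\label{s5}

We keep the notation of Section \ref{s4}. On the decaying biharmonic modes used in Lemma \ref{eps}, the flat operators $B_1,B_2,B_3$ take the values $\hat\psi$, $2|\xi|\hat\psi$, $2|\xi|^3\hat f$. Hence \eqref{bvp} satisfies the complementing condition for $k=1,2$, and the estimates of Agmon, Douglis and Nirenberg \cite{ADN} apply.

\begin{lem}\label{kernel}
The operator $\G$ has a kernel $G_g$ that is smooth off the diagonal of $X\times X$. Its derivatives in both variables satisfy
\[
|\nabla^jG_g(z,z')|\le C_j\,d(z,z')^{3-n-j},
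\]
where each $C_j$ is uniform for $g$ near $g_0$. For $\phi\in L^{q/(q-1)}(M)$, both $\G\phi$ and its trace are given by integration against this kernel.
\end{lem}

\begin{proof}
Let $m=2(n+1)/(n-3)$, so that $H^2(X)\subset L^m(X)$ and $\G:L^{m'}\to L^m$ is bounded. Write $N_r(z)$ for metric balls in $X$. If $T$ vanishes on $N_{2r}(z)$, the scaled local elliptic estimates give
\begin{equation}\label{local}
\sup_{N_r(z)}|\nabla^j\G T|\le C_jr^{-j-(n-3)/2}\norm{\G T}_{L^m(N_{2r}(z))}.
\end{equation}
Take $r=d(z,z')/8$ and apply this to $T\in L^{m'}(N_{2r}(z'))$. By duality there is a kernel with
\[
\norm{\nabla_z^jG_g(z,\cdot)}_{L^m(N_{2r}(z'))}\le C_jr^{-j-(n-3)/2}.
\]
Since $\G$ is symmetric, $\nabla_z^jG_g(z,\cdot)$ is a limit of solutions of the homogeneous problem on $N_{2r}(z')$. A second application of \eqref{local} gives the stated bounds.

The integral formula holds at interior points, because they lie away from $M$. For smooth $\phi$ it extends to $M$ by continuity, since $d^{3-n}$ is uniformly integrable on $M$. The general case follows by density and the Hardy--Littlewood--Sobolev inequality.
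\end{proof}

\begin{lem}\label{regular}
Let $g$ be as in Lemma \ref{pos} and let $Y>0$. If $0\ne w\in\HH_k$ is nonnegative and $w=Y\G(w^{q-1})$, then $w$ is smooth and positive on $X$.
\end{lem}

\begin{proof}
Let $f=w|_M$, so that $f^{q-2}\in L^{n/3}(M)$. Fix $r\in(q,\infty)$ and put $V=f^{q-2}\mathbf 1_{\{f>L\}}$. For large $L$, Lemma \ref{kernel} and the Hardy--Littlewood--Sobolev inequality show that $v\mapsto Y\G(Vv)|_M$ has norm less than one on both $L^q(M)$ and $L^r(M)$. The function $f-Y\G(Vf)$ is bounded, so $f\in L^r(M)$. Since $r$ is arbitrary, Lemma \ref{kernel} with $j\le2$ gives $w\in C^{1,1}(X)$. By Lemma \ref{pos}, $w>0$ on $X$. Thus $f^{q-1}\in C^{1,1}(M)$, and repeated use of the Schauder estimates for \eqref{bvp} proves smoothness.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} A. Ache, S.-Y. A. Chang, Sobolev trace inequalities of order four, Duke Math. J. 166 (2017), 2719--2748.

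\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, Comm. Pure Appl. Math. 12 (1959), 623--727.

\bibitem{Aubin} T. Aubin, \'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire, J. Math. Pures Appl. 55 (1976), 269--296.

\bibitem{BL} H. Brezis, E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{Case} J. S. Case, Boundary operators associated with the Paneitz operator, Indiana Univ. Math. J. 67 (2018), 293--327, arXiv:1509.08342.

\bibitem{CQ} S.-Y. A. Chang, J. Qing, The zeta functional determinants on manifolds with boundary I, J. Funct. Anal. 147 (1997), 327--362.

\bibitem{Escobar} J. F. Escobar, Conformal deformation of a Riemannian metric to a scalar flat metric with constant mean curvature on the boundary, Ann. of Math. 136 (1992), 1--50.

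\bibitem{GZ} M. Gluck, M. Zhu, An extension operator on bounded domains and applications, arXiv preprint, 2017.

\bibitem{GR} H.-C. Grunau, F. Robert, Positivity and almost positivity of biharmonic Green's functions under Dirichlet boundary conditions, Arch. Ration. Mech. Anal. 195 (2010), 865--898.

\bibitem{Lieb} E. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities, Ann. of Math. 118 (1983), 349--374.

\bibitem{Marques} F. C. Marques, Conformal deformations to scalar-flat metrics with constant mean curvature on the boundary, Comm. Anal. Geom. 15 (2007), 381--405.

\bibitem{Ndiaye} C. B. Ndiaye, Constant $T$-curvature conformal metrics on 4-manifolds with boundary, Pacific J. Math. 240 (2009), 151--184.

\bibitem{NS} C. B. Ndiaye, L. Sun, Remarks on extremals of sharp Sobolev trace inequalities on the unit balls, arXiv:2210.00256.

\bibitem{Reilly} R. Reilly, Applications of the Hessian operator in a Riemannian manifold, Indiana Univ. Math. J. 26 (1977), 459--472.

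\bibitem{SWZ} L. Sun, H. Wang, S. Zhang, Conformal metrics on the unit ball with constant $Q$-curvature, constant $T$-curvature, and minimal boundary, arXiv:2608.23106.

\end{thebibliography}
\end{document}
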